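\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rico}{\mathring{\operatorname{Ric}}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A short proof of the almost-Schur lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed manifold of nonnegative Ricci curvature, the almost-Schur
lemma bounds the variance of the scalar curvature in terms of the
traceless Ricci tensor, with equality only for Einstein metrics. We
read both assertions off one identity: the difference between the two
sides is the integral of a nonnegative function, and the case of
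equality is decided by evaluating this function at a single point.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected Riemannian manifold of dimension $n\geq 3$,
with scalar curvature $R$ and traceless Ricci tensor
$\Rico=\Ric-\frac Rn g$. The contracted second Bianchi identity can be
written as
\begin{equation}\label{e:bianchi}
\dv\Rico=\frac{n-2}{2n}\,dR ,
\end{equation}
so $R$ is constant when $g$ is Einstein, that is, when $\Rico=0$. This
is Schur's lemma. The purpose of this note is to simplify the proof of
its quantitative form, due to De Lellis and Topping \cite{DT}. The
inequality was found independently by Andrews
\cite[Corollary B.20]{CLN}.

\begin{theorem}\label{t:main}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension
$n\geq3$ with $\Ric\geq0$, and let $\overline R$ be the mean of $R$.
Then
\begin{equation}\label{e:main}
\int_M (R-\overline R)^2\;\leq\;\frac{4n(n-1)}{(n-2)^2}\int_M|\Rico|^2 ,
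\end{equation}
and the two sides agree exactly when $g$ is Einstein.
\end{theorem}

The tensors $\Rico$ and $\frac1n(R-\overline R)g$ are orthogonal, which
gives an equivalent statement.

\begin{corol}
For $(M,g)$ as in Theorem \ref{t:main},
\[
\int_M\big|\Ric-\tfrac{\overline R}{n}g\big|^2\;\leq\;
\frac{n^2}{(n-2)^2}\int_M|\Rico|^2 ,
\]
and the two sides agree exactly when $g$ is Einstein.
\end{corol}

In \cite{DT}, the estimate comes from solving a Poisson equation with
right-hand side $R-\overline R$ and applying \eqref{e:bianchi}, the
Bochner formula and the Cauchy--Schwarz inequality to the solution $f$.
The harder part of that proof is the case of equality, which takes
three further steps. First, outside some degenerate cases, $\Rico$ and
the traceless Hessian $H$ of $f$ are shown to be proportional. Second,
the unknown factor is found by differentiating this relation and
commuting third derivatives of $f$. Third, $f$ is shown to be constant
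by studying it along its gradient flow for infinite time.

The proof in Section \ref{s:proof} needs none of these three steps. We
keep from \cite{DT} the Poisson equation and the use of the Bianchi and
Bochner formulas. We scale $f$ so that these two formulas produce the
same number, and then the standard device of expanding a square gives
\begin{equation}\label{e:identity}
\int_M|\Rico|^2-\frac{(n-2)^2}{4n(n-1)}\int_M(R-\overline R)^2
=\int_M\Big(|\Rico-H|^2+\Ric(\nabla f,\nabla f)\Big).
\end{equation}
As a proof of \eqref{e:main}, this is a rearrangement of the original
computation. The gain is in the case of equality: unless $R$ is
constant, the last integrand is visibly positive at any point where
$|\nabla f|$ is largest.

The remaining two sections are complements, and the proof of Theorem
\ref{t:main} does not use them. In Section \ref{s:sharp} we check that
the constant is optimal, using the examples of \cite{DT} but only a
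first variation. In Section \ref{s:scalar} we add one term to the
square in \eqref{e:identity} and recover the theorems of Ge and Wang
\cite{GW4,GW3} that $R\geq 0$ suffices when $n=4$ or $n=3$. The case
$n=3$ was left open in \cite{DT} and settled in \cite{GW3} by fully
nonlinear methods; here it follows from a linear eigenvalue problem.
The modified square appears in recent work of Wang and Wei
\cite[Section 3]{WW}, who apply it to closed forms that are not exact
in order to prove a different pinching inequality.

Among related results, Ge, Wang and Xia \cite{GWX} gave another
treatment of the case of equality, and Cheng \cite{C1} extended Theorem
\ref{t:main} to arbitrary lower Ricci bounds. Versions for other
tensors, proved by the Cauchy--Schwarz argument of \cite{DT}, are in
\cite{C2,K}. For the contents of \cite{CLN,GWX,C1} we rely on the
accounts in \cite{C2,K}, so the step-by-step comparison above is made
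with \cite{DT} only.

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Proof of \eqref{e:main}}
Put $c=\frac{n-2}{2(n-1)}\in(0,1)$. As $R-\overline R$ has mean zero,
there is a smooth function $f$ with
\[
\Delta f=c\,(R-\overline R).
\]
Set $H=\Hess f-\frac{\Delta f}{n}g$ and
\[
I=\frac{n-1}{n}\int_M(\Delta f)^2
=\frac{(n-2)^2}{4n(n-1)}\int_M(R-\overline R)^2 .
\]
By \eqref{e:bianchi} we have $\dv\Rico=\frac{n-1}{n}\,d\Delta f$. Since
$\Rico$ is traceless,
\[
\int_M\langle\Rico,H\rangle=\int_M\langle\Rico,\Hess f\rangle
=-\frac{n-1}{n}\int_M\langle d\Delta f,df\rangle=I .
\]
Since $|H|^2=|\Hess f|^2-\frac1n(\Delta f)^2$, the integrated Bochner
formula
\begin{equation}\label{e:bochner}
\int_M\Big(|\Hess f|^2+\Ric(\nabla f,\nabla f)\Big)=\int_M(\Delta f)^2
\end{equation}
says that $\int_M\big(|H|^2+\Ric(\nabla f,\nabla f)\big)=I$ as well.
Hence
\[
\int_M\Big(|\Rico-H|^2+\Ric(\nabla f,\nabla f)\Big)
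=\int_M|\Rico|^2-2I+I .
\]
This is \eqref{e:identity}, and \eqref{e:main} follows because
$\Ric\geq0$.

\subsection{Equality}\label{s:equality}
If $R$ is constant, equality in \eqref{e:main} just means that
$\Rico=0$. If $R$ is not constant, then $g$ is not Einstein by
\eqref{e:bianchi}, and we must show that \eqref{e:main} is strict.

In this case $f$ is not constant, and $\overline R>0$ because
$R\geq0$. Let $p$ be a maximum point of $|\nabla f|^2$ and let
$X=\nabla f(p)\neq0$. Then $\Hess f(X,X)=\frac12X(|\nabla f|^2)=0$, so
at $p$ the definitions of $\Rico$ and $H$ give
\[
\Ric(X,X)-(\Rico-H)(X,X)=\frac{R-\Delta f}{n}\,|X|^2
=\frac{(1-c)R+c\overline R}{n}\,|X|^2>0 .
\]
Thus $\Ric(X,X)$ and $\Rico-H$ do not both vanish at $p$. The
continuous nonnegative integrand on the right of \eqref{e:identity} is
therefore positive at $p$, and \eqref{e:main} is strict. \qed

\begin{remark}
For our $f$, the equation $\Rico=H$ says that $g$ is a gradient
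Schouten soliton with potential $-f$, in the sense of Catino and
Mazzieri \cite{CM}. We have not used their rigidity results for such
solitons.
\end{remark}

\section{A first variation argument}\label{s:sharp}

De Lellis and Topping showed that high-frequency conformal
perturbations of the round metric $\sigma$ on $\mathbb S^n$ rule out
any smaller constant. Since $\Rico$ and $R-\overline R$ both vanish at
$\sigma$, it is enough to know them to first order.

\begin{proof}[Optimality of \eqref{e:main}]
On $(\mathbb S^n,\sigma)$ choose $\phi$ with
$\Delta\phi=-\lambda\phi$, $\lambda>n$ and $\int\phi^2=1$, and let
$H_\phi$ be its traceless Hessian. By \eqref{e:bochner},
$\int|H_\phi|^2=\frac{n-1}{n}\lambda(\lambda-n)$. For the metric
$e^{-2t\phi}\sigma$, which has positive Ricci curvature when $t$ is
small, the formulas for a conformal change give
\[
\Rico=(n-2)\,tH_\phi+O(t^2),\qquad
R-\overline R=-2(n-1)(\lambda-n)\,t\phi+O(t^2).
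\]
Consequently
\[
\lim_{t\to0}\frac{\int(R-\overline R)^2}{\int|\Rico|^2}
=\frac{4n(n-1)}{(n-2)^2}\Big(1-\frac n\lambda\Big),
\]
and $\lambda$ may be taken as large as we like.
\end{proof}

\section{Low dimensions without the hypothesis $\Ric\geq0$}
\label{s:scalar}

The Ricci term in \eqref{e:identity} cancels if the traceless part of
$\frac12 df\otimes df$ is added inside the square, as in \cite{WW}. We
combine this with a different choice of $f$.

\begin{propos}[Ge--Wang \cite{GW4,GW3}]
For $n=3$ and $n=4$, Theorem \ref{t:main} remains true with $R\geq0$ in
place of $\Ric\geq0$.
\end{propos}

\begin{proof}
As in Section \ref{s:equality}, it suffices to prove strict inequality
when $R$ is not constant. Keep $c=\frac{n-2}{2(n-1)}$. Let $u>0$ be a
first eigenfunction of the conformal Laplacian $-\frac2c\Delta+R$; its
eigenvalue $r$ is nonnegative because $R\geq 0$. With $f=2\log u$ and
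$v=\frac12|\nabla f|^2$, the eigenvalue equation becomes
\begin{equation}\label{e:s}
s:=\Delta f+v=c\,(R-r).
\end{equation}
In particular $f$ is not constant, so $\int_M s=\int_M v>0$. Thus
$r\neq\overline R$, and
\begin{equation}\label{e:variance}
\frac{n-1}{n}\int_M s^2>\frac{(n-2)^2}{4n(n-1)}\int_M(R-\overline R)^2 .
\end{equation}

Let $T$ and $P$ be the traceless parts of $\Ric-\Hess f$ and
$\frac12df\otimes df$. From \eqref{e:bianchi} and \eqref{e:bochner},
\[
\int_M|T|^2=\int_M\Big(|\Rico|^2-\tfrac{n-2}{n}R\Delta f
+\tfrac{n-1}{n}(\Delta f)^2-\Ric(\nabla f,\nabla f)\Big).
\]
Next, $2\langle T,P\rangle=T(\nabla f,\nabla f)$ and
$\Hess f(\nabla f,\nabla f)=\langle dv,df\rangle$, so
\[
2\int_M\langle T,P\rangle=\int_M\Big(\Ric(\nabla f,\nabla f)
-\tfrac2nRv+\tfrac{n+2}{n}\,v\Delta f\Big).
\]
Finally $|P|^2=\frac{n-1}{n}v^2$. The inequality
$\int_M|T+P|^2\geq0$ therefore reads
\begin{align*}
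n\int_M|\Rico|^2
&\geq\int_M\Big((n-2)Rs-(n-1)s^2+(4-n)\,v\,(R-\Delta f)\Big)\\
&=\int_M\Big((n-1)s^2+(n-2)\,rv+(4-n)\,v\,(R-\Delta f)\Big),
\end{align*}
where the second line uses $(n-2)R=2(n-1)s+(n-2)r$ and
$\int_Ms=\int_Mv$. By \eqref{e:s}, $R-\Delta f=(1-c)R+cr+v\geq0$. For
$n\leq4$ the last two terms are thus nonnegative, and
\eqref{e:variance} finishes the proof.
\end{proof}

\end{document}
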